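\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\CC{{\mathbb C}}
\newcommand\HH{{\mathbb H}}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\cP{{\mathcal P}}
\newcommand\cS{{\mathcal S}}
\newcommand\sltwor{{\rm SL}(2,\RR)}
\newcommand\sltwoz{{\rm SL}(2,\ZZ)}
\DeclareMathOperator{\bad}{Bad}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\area}{Area}

\begin{document}

\title{Green's formula and dimension of bad sets for non-uniform Fuchsian lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A non-uniform Fuchsian lattice determines sets of real numbers which are $\epsilon$-badly approximable by its parabolic fixed points. Extending a theorem of D.~Hensley, L.~Marchese showed that their dimension is $1-\Theta\epsilon+o(\epsilon)$ for some $\Theta>0$, provided that a finite index free subgroup has an ideal Ford domain. His proof uses the Bowen-Series expansion and perturbation of transfer operators. We give a short proof with no coding, no spectral theory and no ergodic theory. Green's formula on a rectangle counts the parabolic fixed points in an interval, and the dimension is then read off a subdivision of the line into equal intervals. The hypothesis on Ford domains is not needed, the error term is $O(\epsilon^{5/4})$, and $\Theta$ turns out to be $2/\pi$ times the total width of the cusps divided by the area of the quotient surface.
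\end{abstract}

\maketitle

\section{Introduction and main statement}

For $\epsilon>0$, remove from the real line the open interval of radius $\epsilon/q^2$ around each rational $p/q$, and call $\bad(\epsilon)$ what is left. Jarn\'ik \cite{Jarnik} proved that the Hausdorff dimension of this set tends to $1$ as $\epsilon\to0$, Kurzweil \cite{Kurzweil} found that the defect has order $\epsilon$, and Hensley \cite{Hensley} obtained an expansion which begins with
$$
\dim_H\big(\bad(\epsilon)\big)=1-\frac{6}{\pi^2}\cdot\epsilon+o(\epsilon).
$$

The same question has been asked in many other settings. Full dimension is due to Patterson \cite{Patterson} for Fuchsian groups. Upper and lower bounds for the defect were given by Weil \cite{Weil} in euclidean and hyperbolic spaces, by Broderick and Kleinbock \cite{BroderickKleinbock} for systems of linear forms, and by Marchese, Trevi\~no and Weil \cite{MarcheseTrevinoWeil} for translation surfaces. The exact first order term was found by Simmons \cite{Simmons} for systems of linear forms, and by Marchese \cite[Theorem~1.2]{Marchese} for a class of non-uniform lattices in $\sltwor$. The only proof of the last result known to us is the original one. It accelerates the Bowen-Series map, relates its convergents to good approximations, builds a family of quasi-compact transfer operators and expands their leading eigenvalue in two parameters. Here we give a direct proof, in which none of these steps appears.

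\subsection{Notation}

Let $\Gamma<\sltwor$ be a non-uniform lattice, acting on the upper half-plane $\HH=\{x+iy:y>0\}$, and let $\area(\Gamma\backslash\HH)$ be the area of the quotient for the measure $y^{-2}dx\,dy$. Denote by $\cP_\Gamma\subset\RR\cup\{\infty\}$ the set of parabolic fixed points, and set $\cP:=\cP_\Gamma\cap\RR$. Choose a family $\cS=(A_1,\dots,A_p)$ in $\sltwor$ such that each $\Gamma$-orbit in $\cP_\Gamma$ contains exactly one of the points $A_k\cdot\infty$. The stabilizer of $\infty$ in $A_k^{-1}\Gamma A_k$ acts as the group of translations by $\mu_k\ZZ$, where $\mu_k>0$ is the \emph{width} of the $k$-th cusp. Writing $c(\cdot)$ for the lower left entry of a matrix, we thus have a well defined \emph{denominator}
$$
D(\zeta):=|c(GA_k)|
\quad\text{ for }\quad
\zeta=GA_k\cdot\infty,\quad G\in\Gamma,
$$
which is positive on $\cP$. The Lebesgue measure of $E\subset\RR$ is $|E|$. Constants denoted by $C$, or implied by $O(\cdot)$, depend only on $\Gamma$ and $\cS$, and may change from line to line.

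\subsection{Main statement}

As in \cite{Marchese}, the bad sets are
\begin{equation}
\label{EqBad}
\bad(\Gamma,\cS,\epsilon):=
\Big\{\alpha\in\RR:|\alpha-\zeta|\geq\frac{\epsilon}{D(\zeta)^2}\ \text{ for all }\zeta\in\cP\Big\}.
\end{equation}

\begin{theorem}
\label{TheoremMain}
Let $\Gamma<\sltwor$ be any non-uniform lattice and let $\cS$ be as above. Then, as $\epsilon\to0$,
\begin{equation}
\label{EqMain}
\dim_H\big(\bad(\Gamma,\cS,\epsilon)\big)=1-\Theta\cdot\epsilon+O(\epsilon^{5/4}),
\quad\text{ where }\quad
\Theta:=\frac{2(\mu_1+\dots+\mu_p)}{\pi\cdot\area(\Gamma\backslash\HH)},
\end{equation}
unless $\bad(\Gamma,\cS,\epsilon)$ is empty for every $\epsilon>0$. This degenerate case does not occur if $\infty\in\cP_\Gamma$.
\end{theorem}

The modular group has area $\pi/3$ and one cusp of width $1$, so that $\Theta=6/\pi^2$ is Hensley's constant. In \cite{Marchese} the error term is $o(\epsilon)$, the constant $\Theta$ is expressed through eigendata of a transfer operator, and $\Gamma$ must have a finite index free subgroup whose Ford domain is an ideal polygon.

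\begin{remark}
\label{RemarkDegenerate}
The degenerate case is not mentioned in \cite[Theorem~1.2]{Marchese}, whose proof tacitly places a cusp at $\infty$ (see Figure~1 and \S~4.2 there). It has to be excluded, because every lattice falls into it after a suitable rotation. It is caused only by arbitrarily small denominators: if these are disregarded, Equation~\eqref{EqMain} holds with no exception. Both claims are proved in Appendix~\ref{AppendixInfinity}.
\end{remark}

\subsection{Ford circles and strategy of the proof}

Consider first the classical case. The reduced fractions in $[0,1]$ with $s<q^{-2}\leq t\leq1$ satisfy $\sum2q^{-2}=(6/\pi^2)\log(t/s)+O(1)$. Hence, when the scale decreases by a large factor $N$, one expects to lose a proportion $(6/\pi^2)\,\epsilon\log N$ of what has survived so far. A Cantor set obeying this rule has dimension close to $1-(6/\pi^2)\epsilon$. To make this a proof, one needs the corresponding asymptotic formula \emph{inside every surviving interval}, with a uniform error.

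Now $q^{-2}$ is the diameter of the Ford circle at $p/q$, and a disc of diameter $r$ tangent to $\RR$ has mass $\pi r$ for the measure $dx\,dy/y$. So for any lattice the sum in question is essentially the integral of $f\,dx\,dy/y$ over a rectangle, where $f$ is a $\Gamma$-invariant function carried by the horoballs. The main point is to choose $f$ \emph{equal to its own mean value near the cusps}. Then $f$ minus its mean is the Laplacian of a smooth function on the compactified surface. Green's formula evaluates the integral over every rectangle, however deep in a cusp, with an error bounded by a constant times the euclidean perimeter.

Several ingredients are borrowed. Obtaining the first order term from a tree of cubes, by estimating the measure removed in a long range of scales, is the scheme of Simmons \cite{Simmons}; coarser versions are in \cite{BroderickKleinbock}, \cite{Weil} and \cite[\S~10.6]{Marchese}. The use of disjoint horoballs goes back to Ford and to Sullivan \cite{Sullivan}. Our $f$ is a variant of an incomplete Eisenstein series. Averages of such functions along horocycles are usually estimated spectrally \cite{Sarnak,Strombergsson}, and their relation to Ford circles is classical, see \cite{Verjovsky}. Local counts of horoballs, up to multiplicative constants, are in \cite{FraserStuart}. Finally, $\Theta\epsilon$ is the frequency with which a typical geodesic enters the cusp neighbourhoods of areas $2\epsilon\mu_k$, see Haas \cite[Theorem~1]{Haas}. No result of these papers is used below.

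\subsection*{Contents of this paper}

In \S~\ref{SectionBackground} we list the textbook facts that we use and derive some consequences of the disjointness of horoballs. In \S~\ref{SectionCounting} we count parabolic fixed points. In \S~\ref{SectionProofMain} we deduce Theorem~\ref{TheoremMain} from an estimate on a single subdivision, which is proved in \S~\ref{SectionSubdivision}. Appendix~\ref{AppendixInfinity} only serves to justify Remark~\ref{RemarkDegenerate}.

\section{Background}
\label{SectionBackground}

\subsection{Standard facts}
\label{SectionFacts}

For $\zeta=GA_k\cdot\infty$ define the \emph{height} $Y_\zeta(z):=\im\big((GA_k)^{-1}\cdot z\big)$. It depends only on $\zeta$, and $Y_{F\cdot\zeta}(F\cdot z)=Y_\zeta(z)$ for $F\in\Gamma$. If $\zeta\in\cP$, then
\begin{equation}
\label{EqHeight}
Y_\zeta(x+iy)=\frac{r_\zeta\,y}{(x-\zeta)^2+y^2},
\quad\text{ where }\quad
r_\zeta:=D(\zeta)^{-2},
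\end{equation}
so that $\{Y_\zeta>T\}$ is the open disc of diameter $r_\zeta/T$ tangent to $\RR$ at $\zeta$. We take the following for granted.

\begin{enumerate}
\item[(a)]
\emph{Cusps} \cite[Chapter~1]{Miyake}. For $T$ large the sets $\{Y_\zeta>T\}$, $\zeta\in\cP_\Gamma$, are pairwise disjoint. Adding to $X:=\Gamma\backslash\HH$ one point per cusp gives a compact Riemann surface $\overline X$. A local coordinate at the $k$-th point is $e^{2\pi iw/\mu_k}$, where $w=A_k^{-1}\cdot z$.
\item[(b)]
\emph{Selberg's Lemma} \cite{Alperin}. A finitely generated subgroup of $\sltwor$, in particular a lattice, has a torsion-free subgroup of finite index.
\item[(c)]
\emph{Poisson's equation} \cite[Chapters~8 and~9]{Donaldson}. If $\omega$ is a smooth real $2$-form of integral zero on a compact connected Riemann surface, there is a smooth real function $u$ with $\omega=(u_{xx}+u_{yy})\,dx\wedge dy$ in every holomorphic chart $x+iy$.
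\item[(d)]
\emph{Mass distribution principle} \cite[\S~4.1]{Falconer}. If $E\subset\RR$ carries a probability measure $m$ such that $m(I)/|I|^d$ is bounded over all intervals with $0<|I|\leq1$, then $\dim_H(E)\geq d$.
\end{enumerate}

\subsection{Two normalizations}

Multiplying each $A_k$ on the right by ${\rm diag}(T^{1/2},T^{-1/2})$ divides $Y_\zeta$, $r_\zeta$, $\mu_k$ and $\Theta$ by $T$. The old bad set with parameter $\epsilon$ is the new one with parameter $T\epsilon$, so Theorem~\ref{TheoremMain} is unaffected. By Fact~(a) we can therefore assume that the \emph{horoballs}
$$
B_\zeta:=\{Y_\zeta>1\},\qquad\zeta\in\cP_\Gamma,
$$
are pairwise disjoint. They project to cusp neighbourhoods of total area $\mu_1+\dots+\mu_p$.

A finite index subgroup of $\Gamma$ has the same parabolic fixed points. If its cusps are represented by matrices of the form $GA_k$, it also has the same denominators, horoballs and bad sets. The area of the surface and the total area of the cusp neighbourhoods are both multiplied by the degree of the covering, so $\Theta$ does not change. By Fact~(b) we can thus assume that $\Gamma$ is torsion-free.

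\subsection{Separation of horoballs}

For $\zeta\in\cP$, Equation~\eqref{EqHeight} gives
\begin{equation}
\label{EqShape}
x+iy\in B_\zeta
\quad\Rightarrow\quad
y<r_\zeta\quad\text{ and }\quad|x-\zeta|<\sqrt{r_\zeta\,y}.
\end{equation}
Since the discs $B_\zeta$ are disjoint, Pythagoras' Theorem gives
\begin{equation}
\label{EqSeparation}
|\zeta-\zeta'|\geq\sqrt{r_\zeta\,r_{\zeta'}}
\quad\text{ for distinct }\zeta,\zeta'\in\cP.
\end{equation}

\begin{lemma}
\label{LemmaPacking}
For any $t>0$ the following holds.
\begin{enumerate}
\item
An interval $J$ contains at most $|J|/t+1$ points $\zeta\in\cP$ with $r_\zeta>t$.
\item
The intervals with center $\zeta$ and length $\sqrt{r_\zeta\,t}$, where $r_\zeta>t$, are pairwise disjoint.
\item
For any $x\in\RR$, the sum of $r_\zeta$ over all $\zeta\in\cP$ with $|\zeta-x|\leq r_\zeta\leq t$ is at most $10t$.
\end{enumerate}
\end{lemma}

\begin{proof}
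If $r_\zeta,r_{\zeta'}>t$, then $\sqrt{r_\zeta r_{\zeta'}}$ exceeds each of $t$, $\sqrt{r_\zeta t}$ and $\sqrt{r_{\zeta'}t}$. So Parts (1) and (2) follow from Equation~\eqref{EqSeparation}. By Part (1), for each $j\geq0$ the sum in Part (3) has at most $5$ terms with $2^{-j-1}t<r_\zeta\leq2^{-j}t$. Summing over $j$ gives the bound.
\end{proof}

\section{Green's formula and counting of parabolic fixed points}
\label{SectionCounting}

From now on we write $\bad(\epsilon)$ for $\bad(\Gamma,\cS,\epsilon)$. For a compact interval $J$ and $0<s<t$ set
$$
\cP(J,s,t):=\{\zeta\in\cP\cap J:s<r_\zeta\leq t\}
\quad\text{ and }\quad
S(J,s,t):=\sum_{\zeta\in\cP(J,s,t)}2r_\zeta.
$$

\begin{theorem}
\label{TheoremCounting}
Let $J$ be a compact interval and $0<s<t$.
\begin{enumerate}
\item
We have $S(J,s,t)\leq\Theta|J|\log(t/s)+C(|J|+t)$.
\item
Let $\epsilon$ be small enough. If $J$ meets $\bad(\epsilon)$, $|J|\leq1$ and $t=\epsilon|J|$, then
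$$
S(J,s,t)\geq\Theta|J|\log(t/s)-C|J|.
$$
\end{enumerate}
\end{theorem}

\subsection{A measure on the horoballs}

We spread each weight $2r_\zeta$ over the horoball $B_\zeta$, in such a way that the mass of a rectangle can be computed.

\begin{lemma}
\label{LemmaMeasure}
There is a positive measure $\nu$ on $\HH$, carried by the union of the horoballs, such that for any $\zeta\in\cP$, any compact interval $J$ and any $0<s<t$ we have
\begin{gather}
\label{EqMassHoroball}
\nu(B_\zeta)=2r_\zeta
\quad\text{ and }\quad
\nu\big(B_\zeta\cap\{y\leq t\}\big)\leq C\sqrt{r_\zeta\,t},
\\
\label{EqMassRectangle}
\nu\big(J\times(s,t]\big)=\Theta|J|\log(t/s)+O(|J|+t).
\end{gather}
\end{lemma}

\begin{proof}
Fix a smooth function $\psi\geq0$ on $(0,\infty)$ with
$$
\psi(Y)=0\ \text{ for }Y\leq2,
\qquad
\psi(Y)=\Theta\ \text{ for large }Y,
\qquad
\int_1^\infty\psi(Y)\frac{dY}{Y^2}=\frac2\pi.
$$
To get one, let $\psi$ rise from $0$ to $\Theta$ so late that the integral is less than $2/\pi$, then add a bump. Set $f:=\psi\circ Y_\zeta$ on $B_\zeta$ for each $\zeta\in\cP_\Gamma$, and $f:=0$ elsewhere. This function is smooth, bounded and $\Gamma$-invariant. Define
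$$
d\nu:=f\,\frac{dx\,dy}{y}.
$$

For the measure $dx\,dy/y$, a disc of diameter $r$ tangent to $\RR$ has mass $\int_0^r2\sqrt{y(r-y)}\,dy/y=\pi r$. Thus $\{Y_\zeta>Y\}$ has mass $\pi r_\zeta/Y$, and
$$
\nu(B_\zeta)=\pi r_\zeta\int_1^\infty\psi(Y)\frac{dY}{Y^2}=2r_\zeta.
$$
By Equation~\eqref{EqShape}, the part of $B_\zeta$ below height $t$ has $\nu$-mass at most $\|\psi\|_\infty\int_0^t2\sqrt{r_\zeta y}\,dy/y=4\|\psi\|_\infty\sqrt{r_\zeta t}$. This proves Equation~\eqref{EqMassHoroball}.

The integral of $f$ over $X$ for the hyperbolic area is $(2/\pi)\sum_k\mu_k=\Theta\area(X)$. Hence the $2$-form $(f-\Theta)\,y^{-2}dx\wedge dy$ on $X$ has integral zero. It vanishes near the cusps, so it extends smoothly to $\overline X$. Fact~(c) gives a smooth function $u$ on $\overline X$ whose lift to $\HH$ satisfies
$$
y^2(u_{xx}+u_{yy})=f-\Theta.
$$
The function $u$ is bounded, as $\overline X$ is compact. The hyperbolic length $y(u_x^2+u_y^2)^{1/2}$ of its gradient is bounded too. Indeed it is a continuous function on $X$, and at height $Y=\im(w)$ in the $k$-th cusp it is $O(Ye^{-2\pi Y/\mu_k})$, because $u$ is a smooth function of $e^{2\pi iw/\mu_k}$. Therefore the identity
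$$
\frac{f-\Theta}{y}=\partial_x(y\,u_x)+\partial_y(y\,u_y-u)
$$
expresses $(f-\Theta)/y$ as the euclidean divergence of a vector field which is bounded on all of $\HH$. By Green's formula, its integral over a rectangle is at most $C$ times the perimeter in absolute value. This is Equation~\eqref{EqMassRectangle}.
\end{proof}

\subsection{Proof of Theorem~\ref{TheoremCounting}}

Set $R:=J\times(s,t]$. We compare $S(J,s,t)$ with $\nu(R)$ by bounding the contribution of the horoballs which cross the sides, the bottom or the top of $R$.

Call $\zeta\in\cP$ \emph{lateral} if $r_\zeta\leq t$ and $\zeta$ is within distance $r_\zeta$ of an endpoint of $J$. By Part (3) of Lemma~\ref{LemmaPacking}, the horoballs at lateral points have total mass at most $40t$. If $r_\zeta\leq t$ and $\zeta$ is not lateral, then $B_\zeta$ lies in $J\times(0,t]$ when $\zeta\in J$, and is disjoint from $J\times(0,t]$ when $\zeta\notin J$.

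\smallskip

\emph{Part (1).} If $\zeta\in\cP(J,s,t)$ is not lateral, then $B_\zeta\subset R\cup\{y\leq s\}$. So Equation~\eqref{EqMassHoroball} gives
$$
S(J,s,t)\leq\nu(R)+40t+C\sum_{\zeta\in\cP(J,s,t)}\sqrt{r_\zeta\,s}.
$$
By Part (2) of Lemma~\ref{LemmaPacking}, the last sum is the total length of disjoint intervals with centers in $J$ and lengths at most $t$. It is therefore at most $|J|+t$, and Equation~\eqref{EqMassRectangle} concludes.

\smallskip

\emph{Part (2).} The horoball at $\infty$, if there is one, is a fixed half-plane, which misses $R$ because $t\leq\epsilon$ is small. A point $\zeta\in\cP$ whose horoball meets $R$ has $r_\zeta>s$. Hence it belongs to $\cP(J,s,t)$, or is lateral, or belongs to $Z:=\{\zeta\in\cP:r_\zeta>t,\ B_\zeta\cap R\neq\emptyset\}$. Setting $\ell_\zeta:=\sqrt{r_\zeta t}$, we get from Equation~\eqref{EqMassHoroball}
$$
\nu(R)\leq S(J,s,t)+40t+C\sum_{\zeta\in Z}\ell_\zeta.
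$$
Take $\alpha\in J\cap\bad(\epsilon)$. By Equation~\eqref{EqShape}, any $\zeta\in Z$ is within distance $\ell_\zeta$ of $J$. Thus
$$
\ell_\zeta^2=\epsilon r_\zeta\cdot|J|\leq|\alpha-\zeta|\cdot|J|\leq(|J|+\ell_\zeta)\cdot|J|,
$$
which forces $\ell_\zeta\leq2|J|$. The intervals with center $\zeta\in Z$ and length $\ell_\zeta$ then lie within distance $3|J|$ of $J$, and they are disjoint by Part (2) of Lemma~\ref{LemmaPacking}. So $\sum_{\zeta\in Z}\ell_\zeta\leq7|J|$, and Equation~\eqref{EqMassRectangle} concludes again. \qed

\section{Proof of Main Theorem~\ref{TheoremMain}}
\label{SectionProofMain}

The set $\bad(\epsilon)$ is the complement of the union of the \emph{holes}
$$
I_\zeta:=(\zeta-\epsilon r_\zeta,\zeta+\epsilon r_\zeta),\qquad\zeta\in\cP.
$$
The lengths of the holes centered in $\cP(J,s,t)$ add up to $\epsilon\,S(J,s,t)$. Set
$$
N:=\big\lceil\exp(\epsilon^{-3/4})\big\rceil
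\quad\text{ and }\quad
L:=\log N.
$$
For small $\epsilon$ we have $1/N\leq\epsilon$ and $(\epsilon L)^2=O(\sqrt\epsilon)$. A \emph{grid interval} of level $n\geq0$ is an interval $[jN^{-n},(j+1)N^{-n}]$ with $j\in\ZZ$. Its \emph{children} are the $N$ grid intervals of level $n+1$ which it contains. A grid interval $J$ is \emph{clean} if it is disjoint from all holes $I_\zeta$ with $r_\zeta>|J|/\sqrt\epsilon$. The next statement is proved in \S~\ref{SectionSubdivision}.

\begin{proposition}
\label{PropositionChildren}
For any $\epsilon$ small enough and any grid interval $J$ the following holds.
\begin{enumerate}
\item
If $J$ is clean, then at least $N(1-\Theta\epsilon L-C\sqrt\epsilon)$ of its children are clean.
\item
At most $N(1-\Theta\epsilon L+C\sqrt\epsilon)$ children of $J$ meet $\bad(\epsilon)$.
\end{enumerate}
\end{proposition}

Let $M_-$ and $M_+$ be the integer parts of the bounds in Parts (1) and (2). Then
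$$
d_\pm:=\frac{\log M_\pm}{\log N}
=1+\frac{\log\big(1-\Theta\epsilon L+O(\sqrt\epsilon)\big)}{L}
=1-\Theta\epsilon+O\Big(\frac{\sqrt\epsilon}{L}\Big)
=1-\Theta\epsilon+O(\epsilon^{5/4}).
$$
Assume that either $\infty\in\cP_\Gamma$, or $\bad(\epsilon_0)\neq\emptyset$ for some $\epsilon_0>0$. Both assertions of Theorem~\ref{TheoremMain} follow once we show that $d_-\leq\dim_H\big(\bad(\epsilon)\big)\leq d_+$ for small $\epsilon$.

\smallskip

\emph{Upper bound.} By Part (2), for any $j\in\ZZ$ and $n\geq0$ the set $\bad(\epsilon)\cap[j,j+1]$ is covered by at most $M_+^n=N^{nd_+}$ intervals of length $N^{-n}$. Hence the dimension is at most $d_+$.

\smallskip

\emph{Lower bound.} For small $\epsilon$ there is a clean interval $J_0$ of level $0$. Indeed, if $\infty\in\cP_\Gamma$, then all other horoballs lie below $B_\infty$, so the $r_\zeta$ are bounded and any $J_0$ will do. Otherwise take $J_0$ meeting $\bad(\epsilon_0)$. If $r_\zeta>1/\sqrt\epsilon$, the distance from $\zeta$ to $J_0$ is at least $\epsilon_0r_\zeta-1>(\epsilon_0-\sqrt\epsilon)r_\zeta\geq\epsilon r_\zeta$.

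By Part (1) we can select $M_-$ clean children in each clean interval. Starting from $J_0$, let $J_{n+1}$ be one of the selected children of $J_n$, chosen uniformly at random. The point $\bigcap_nJ_n$ lies in no hole, so its law $m$ is carried by $\bad(\epsilon)$. An interval $I$ with $N^{-n-1}<|I|\leq N^{-n}$ meets at most three grid intervals of level $n$, hence
$$
m(I)\leq3M_-^{-n}=3N^{-nd_-}\leq3N|I|^{d_-}.
$$
By Fact~(d) the dimension is at least $d_-$. \qed

\section{Counting children: proof of Proposition~\ref{PropositionChildren}}
\label{SectionSubdivision}

Write $\rho:=|J|$, so that the children of $J$ have length $\rho/N$.

\subsection{Proof of Part (1)}

Set $t:=\rho/\sqrt\epsilon$ and $s:=t/N$. A child which is not clean meets a hole $I_\zeta$ with $r_\zeta>s$, and $r_\zeta\leq t$ because $J$ is clean. Thus $\zeta\in\cP(J',s,t)$, where $J'$ is the closed $\epsilon t$-neighbourhood of $J$, of length $(1+2\sqrt\epsilon)\rho$. A hole $I_\zeta$ meets at most $N|I_\zeta|/\rho+2$ children. By Part (1) of Theorem~\ref{TheoremCounting} and Part (1) of Lemma~\ref{LemmaPacking}, the proportion of children which are not clean is therefore at most
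\begin{align*}
\frac{\epsilon}{\rho}\,S(J',s,t)+\frac2N\,\#\cP(J',s,t)
&\leq
\frac\epsilon\rho\Big(\Theta|J'|L+C(|J'|+t)\Big)+\frac{2|J'|}{t}+\frac2N
\\
&=\Theta\epsilon L+O(\sqrt\epsilon).
\end{align*}

\subsection{Proof of Part (2)}

We can assume that $J$ meets $\bad(\epsilon)$. This time set $t:=\epsilon\rho$ and $s:=\rho/(\epsilon N)$, so that $\log(t/s)=L-2\log(1/\epsilon)$ lies between $0$ and $L$. By Part (1) of Lemma~\ref{LemmaPacking}, at most $\epsilon N+1$ holes are centered in $\cP(J,s,t)$. List them by non-increasing length, and let $U$ be their union.

These holes overlap very little. Fix one of them, $I_\zeta$, of length $\ell=2\epsilon r_\zeta\leq t$. If a later hole $I_{\zeta'}$ meets it, Equation~\eqref{EqSeparation} gives
$$
s<r_{\zeta'}\leq\sqrt{r_\zeta r_{\zeta'}}\leq|\zeta-\zeta'|<\ell,
$$
so that $\zeta'\in\cP([\zeta-\ell,\zeta+\ell],s,\ell)$. By Part (1) of Theorem~\ref{TheoremCounting}, such holes have total length at most $C\epsilon L\ell$. Removing from each hole all the later ones thus leaves disjoint subsets of $U$ of measures at least $(1-C\epsilon L)|I_\zeta|$. Now Part (2) of Theorem~\ref{TheoremCounting} gives
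$$
\frac{|U|}{\rho}
\geq(1-C\epsilon L)\cdot\frac\epsilon\rho\,S(J,s,t)
\geq(1-C\epsilon L)\big(\Theta\epsilon L-C\epsilon\log(1/\epsilon)\big)
\geq\Theta\epsilon L-C\sqrt\epsilon.
$$
Since $|U\setminus J|\leq2\epsilon t=2\epsilon^2\rho$, at most $N(1-\Theta\epsilon L+C\sqrt\epsilon)$ children are disjoint from $U$. A child which meets both $U$ and $\bad(\epsilon)$ contains an endpoint of a listed hole, so there are at most $4(\epsilon N+1)\leq8\epsilon N$ such children. Adding the two bounds proves Part (2). This completes the proof of Proposition~\ref{PropositionChildren}, and with it that of Theorem~\ref{TheoremMain}. \qed

\appendix

\section{The position of the point at infinity}
\label{AppendixInfinity}

We first show that the degenerate case in Theorem~\ref{TheoremMain} really occurs. Conjugation by a rotation about $i$ just rotates Ford domains in the disc model, so it preserves Assumption~2.1 of \cite{Marchese}.

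\begin{lemma}
For any $\Gamma$ and $\cS$ there is $K\in{\rm SO}(2)$ such that $\bad(K\Gamma K^{-1},K\cS,\epsilon)$ is empty for every $\epsilon>0$.
\end{lemma}

\begin{proof}
For $n\geq1$ let $O_n$ be the set of $\xi\in\RR\cup\{\infty\}$ such that the geodesic ray from $i$ to $\xi$ meets $\{Y_\zeta>n\}$ for some $\zeta\in\cP_\Gamma$. This set is open and contains the countable dense set $\cP_\Gamma$. By Baire's Theorem some $\xi\notin\cP_\Gamma$ belongs to every $O_n$. Choose $K$ with $K\cdot\xi=\infty$ and replace $(\Gamma,\cS)$ by $(K\Gamma K^{-1},K\cS)$. For any $n$ there are now $\zeta\in\cP$ and $y\geq1$ with $Y_\zeta(iy)>n$. Since $|iy-\zeta|\geq1$, for any $\alpha\in\RR$ we get
$$
2y|\alpha-\zeta|\leq|\alpha+iy-\zeta|^2\leq(1+|\alpha|)^2|iy-\zeta|^2<(1+|\alpha|)^2\,\frac{r_\zeta\,y}{n}.
$$
Taking $n$ large in terms of $\alpha$ and $\epsilon$ gives $|\alpha-\zeta|<\epsilon r_\zeta$.
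\end{proof}

For $Q>0$ let $\bad_Q(\epsilon)$ be the set obtained by imposing the inequality in Equation~\eqref{EqBad} only when $D(\zeta)\geq Q$.

\begin{proposition}
For any non-uniform lattice $\Gamma$, any $\cS$ and any fixed $Q>0$ we have $\dim_H\big(\bad_Q(\epsilon)\big)=1-\Theta\epsilon+O(\epsilon^{5/4})$ as $\epsilon\to0$.
\end{proposition}

\begin{proof}
The normalizations of \S~\ref{SectionBackground} only multiply $Q$ by a constant. Call $\zeta\in\cP$ \emph{exempt} if $r_\zeta>Q^{-2}$, and ignore the holes at exempt points in the definition of clean intervals. For $\epsilon<Q^4$ every grid interval of level $0$ is then clean, and the proof of the lower bound is unchanged.

The horoballs at exempt points are disjoint discs with diameters bounded from below, so a bounded subset of $\CC$ meets only finitely many of them. Hence every real point which is not exempt lies in a grid interval $J_0$ such that $|J_0|\leq Q^{-2}$ and $J_0\times(0,|J_0|]$ misses all these horoballs. For $J\subset J_0$, the proofs of Part (2) of Theorem~\ref{TheoremCounting} and of Part (2) of Proposition~\ref{PropositionChildren} involve no exempt point, so they apply to $\bad_Q(\epsilon)$. Thus $\dim_H\big(\bad_Q(\epsilon)\cap J_0\big)\leq d_+$. The upper bound follows, since there are countably many grid intervals and countably many exempt points.
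\end{proof}

\begin{thebibliography}{99}

\bibitem{Alperin}
R.~C.~Alperin: \emph{An elementary account of Selberg's lemma}. Enseign. Math. 33 (1987), 269--273.

\bibitem{BroderickKleinbock}
R.~Broderick, D.~Kleinbock: \emph{Dimension estimates for sets of uniformly badly approximable systems of linear forms}. Int. J. Number Theory 11 (2015), 2037--2054.

\bibitem{Donaldson}
S.~Donaldson: \emph{Riemann Surfaces}. Oxford University Press, 2011.

\bibitem{Falconer}
K.~Falconer: \emph{Fractal Geometry: Mathematical Foundations and Applications}. Wiley, 1990.

\bibitem{FraserStuart}
J.~M.~Fraser, L.~Stuart: \emph{Refined horoball counting and conformal measure for Kleinian group actions}. arXiv:2202.09178.

\bibitem{Haas}
A.~Haas: \emph{Geodesic cusp excursions and metric diophantine approximation}. arXiv:0709.0313.

\bibitem{Hensley}
D.~Hensley: \emph{Continued fraction Cantor sets, Hausdorff dimension, and functional analysis}. J. Number Theory 40 (1992), 336--358.

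\bibitem{Jarnik}
V.~Jarn\'ik: \emph{Zur metrischen Theorie der diophantischen Approximationen}. Prace Mat.-Fiz. 36 (1928--29), 91--106.

\bibitem{Kurzweil}
J.~Kurzweil: \emph{A contribution to the metric theory of diophantine approximations}. Czechoslovak Math. J. 1 (1951), 149--178.

\bibitem{Marchese}
L.~Marchese: \emph{Transfer operators and dimension of bad sets for non-uniform Fuchsian lattices}. arXiv:1812.11921.

\bibitem{MarcheseTrevinoWeil}
L.~Marchese, R.~Trevi\~no, S.~Weil: \emph{Diophantine approximations for translation surfaces and planar resonant sets}. Comment. Math. Helv. 93 (2018), 225--289.

\bibitem{Miyake}
T.~Miyake: \emph{Modular Forms}. Springer, 1989.

\bibitem{Patterson}
S.~J.~Patterson: \emph{Diophantine approximation in Fuchsian groups}. Philos. Trans. Roy. Soc. London Ser. A 282 (1976), 527--563.

\bibitem{Sarnak}
P.~Sarnak: \emph{Asymptotic behavior of periodic orbits of the horocycle flow and Eisenstein series}. Comm. Pure Appl. Math. 34 (1981), 719--739.

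\bibitem{Simmons}
D.~Simmons: \emph{A Hausdorff measure version of the Jarn\'ik--Schmidt theorem in Diophantine approximation}. Math. Proc. Cambridge Philos. Soc. 164 (2018), 413--459. arXiv:1509.03885.

\bibitem{Strombergsson}
A.~Str\"ombergsson: \emph{On the uniform equidistribution of long closed horocycles}. Duke Math. J. 123 (2004), 507--547.

\bibitem{Sullivan}
D.~Sullivan: \emph{Disjoint spheres, approximation by imaginary quadratic numbers, and the logarithm law for geodesics}. Acta Math. 149 (1982), 215--237.

\bibitem{Verjovsky}
A.~Verjovsky: \emph{Arithmetic, geometry and dynamics in the unit tangent bundle of the modular orbifold}. arXiv:1711.03593.

\bibitem{Weil}
S.~Weil: \emph{Jarn\'ik-type inequalities}. arXiv:1306.1314.

\end{thebibliography}

\end{document}
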